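# A greedy proof that private k-center with outliers is 3-approximable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rösner and Schmidt showed that an α-approximation for k-center with outliers yields an (α+2)-approximation when every cluster must also contain at least ℓ points. Their proof alternates maximum-flow computations with reclustering. We prove a stronger statement with one greedy loop and one counting argument: there is an unconditional 3-approximation, even in the supplier version with non-uniform lower bounds. This improves the previous ratios of 4 (center version) and 5 (supplier version). For the supplier version it is optimal unless P = NP.

## 1. Problem and results

An instance consists of finite sets $P$ (points) and $L$ (locations) in a metric space, integers $k$ and $o$, and a lower bound $\ell(c)$ for each $c\in L$.

A *solution* chooses at most $k$ centers from $L$ and assigns all but at most $o$ points to them. The unassigned points are its *outliers*, and the points assigned to one center form a *cluster*. The *radius* is the largest distance from an assigned point to its center. A solution is *private* if each chosen center $c$ receives at least $\ell(c)$ points.

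Let $\mathrm{opt}$ be the least radius of a private solution. We assume that one exists. We also assume $o<|P|$, since otherwise the empty solution is optimal. The case $L=P$ is the *center version*, and the general case is the *supplier version*.

The theorem to be proved covers both versions.

> **Theorem RS** (Rösner and Schmidt [8, Theorem 1]). Suppose that k-center with outliers has a polynomial-time α-approximation algorithm $A$. Then private k-center with outliers, with a uniform lower bound $\ell$, has a polynomial-time $(\alpha+2)$-approximation algorithm.

### Previous work

- Without lower bounds, Charikar, Khuller, Mount and Narasimhan [4] gave a greedy 3-approximation. Chakrabarty, Goyal and Krishnaswamy [3] obtained ratio 2 for the center version by linear programming.
- With a uniform lower bound, Aggarwal et al. [1] obtained ratio **4** for the center version.
- With non-uniform lower bounds, Ahmadian and Swamy [2] obtained ratio **5** for the supplier version, and ratio 3 when $o=0$. Their algorithm with outliers builds a sequence of candidate "skeletons" and tests each for a feasible assignment.
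- Rösner and Schmidt [8] recover the ratios 4 and 5 from Theorem RS. Their proof moves points along a maximum flow. If that fails, it extracts a deficient set from the residual network, runs $A$ on two subinstances, and repeats.
- Goyal and Jaiswal [6] obtained ratios 2 (center) and 3 (supplier) for a uniform lower bound, but in time $(k+o)^{O(k)}$ times a polynomial.

### What is new

> **Theorem 1.** Private k-center with outliers has a polynomial-time 3-approximation algorithm, for arbitrary $P$, $L$ and lower bounds $\ell(c)$.

Every approximation ratio satisfies $\alpha\ge1$, so $3\le\alpha+2$. **Hence Theorem 1 implies Theorem RS for every α, in both versions.** To my knowledge, 4 and 5 were the best polynomial-time ratios previously known. For the supplier version, any constant ratio below 3 is NP-hard even when $\ell\equiv1$ and $o=0$ [7].

The algorithm is the greedy algorithm of [4], run on the locations that have enough points nearby. Discarding the other locations is a standard step, as is meeting lower bounds with disjoint balls [2, 5]. Greedy methods were already applied to this problem in [1].

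The new observation is that the output of this greedy algorithm is *already private*, so it needs no repair. We also bound its outliers by a direct count. The proof in Section 2 therefore cites no other result and uses no flows, matchings or linear programs.

## 2. Proof of Theorem 1

Fix a threshold $\tau\ge0$ and write $B(c)=\{p\in P: d(p,c)\le\tau\}$. Call $c\in L$ *eligible* if $|B(c)|\ge\ell(c)$.

> **Greedy($\tau$).** Set $U:=P$. For $i=1,\dots,k$, as long as $B(c)$ meets $U$ for some eligible $c$:
>
> 1. Choose an eligible $c_i$ for which $G_i:=B(c_i)\cap U$ is largest.
> 2. Remove from $U$ all points within distance $3\tau$ of $c_i$.
>
> Declare the points left in $U$ to be outliers. Assign every other point to its nearest chosen center.

By construction, there are at most $k$ centers and the radius is at most $3\tau$. The sets $G_i$ are nonempty, pairwise disjoint, and disjoint from the final set $U$.

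**The lower bounds hold.** Let $j<i$. A point of $G_i$ is within $\tau$ of $c_i$. It survived round $j$, so it is farther than $3\tau$ from $c_j$. Thus the chosen centers are pairwise more than $2\tau$ apart. It follows that every point of $B(c_i)$ has $c_i$ as its unique nearest center. So $c_i$ receives at least $|B(c_i)|\ge\ell(c_i)$ points.

**If $\tau\ge\mathrm{opt}$, there are at most $o$ outliers.** Let $Z$ be the outlier set of an optimal private solution. Let $U$ denote the final set, and put
$$g=\max\{\,|B(c)\cap U| : c \text{ eligible}\,\}.$$
Each optimal cluster lies in the ball $B(c)$ of its center $c$. That center is therefore eligible, and the cluster has at most $g$ points in $U$.

If $g=0$, then $U\subseteq Z$ and we are done. Otherwise all $k$ rounds were executed. Since $U$ only shrinks, the greedy choice gives $|G_i|\ge g$ for every $i$.

An optimal cluster has diameter at most $2\tau$. If it meets $G_i$, it therefore lies within $3\tau$ of $c_i$, and none of its points survives round $i$. In particular it meets neither $U$ nor any later $G_j$.

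Suppose that exactly $h$ of the sets $G_1,\dots,G_k$ meet an optimal cluster. By the previous paragraph, at least $h$ distinct optimal clusters avoid $U$, so at most $k-h$ meet it. The other $k-h$ sets $G_i$ are disjoint subsets of $Z\setminus U$. Hence
$$|U\setminus Z|\;\le\;(k-h)\,g\;\le\;|Z\setminus U|,$$
and so $|U|\le|Z|\le o$.

**Choosing τ.** The value $\mathrm{opt}$ is one of the distances $d(p,c)$ with $p\in P$ and $c\in L$. As in [7], try these distances in increasing order, and return the first output with at most $o$ outliers. This happens at some $\tau\le\mathrm{opt}$. The output is a private solution of radius at most $3\,\mathrm{opt}$. ∎

This completes the proof of Theorem 1, and with it the proof of Theorem RS.

## 3. A second proof that uses the black box

Rösner and Schmidt were also interested in adding privacy to the output of a *given* algorithm. This too can be done without flows. The following argument is independent of Section 2.

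> **Proposition 2.** Let the lower bound $\ell\ge1$ be uniform. Any solution of radius $r$ can be turned, in polynomial time, into a private solution of radius at most $\max(r,\mathrm{opt})+2\,\mathrm{opt}$.

**Proof.** By trying all distances and keeping the best feasible output, we may assume $\tau=\mathrm{opt}$. Put $R=\max(r,\tau)$. Call a point *free* if it currently belongs to no cluster.

1. Dissolve every cluster with fewer than $\ell$ points, and close its center.
2. While there are fewer than $k$ clusters and some ball $B(c)$ with $c\in L$ contains at least $\ell$ free points, make those points a new cluster with center $c$.
3. Assign each free point within $R+2\tau$ of an open center to such a center. Merge any clusters that share a center.

There are at most $k$ clusters, each with at least $\ell$ points and radius at most $R+2\tau$. It remains to count the outliers.

If step 2 ends with $k$ clusters, then it created at least as many clusters as step 1 dissolved. Each new cluster is larger than each dissolved one, so the number of outliers has not increased.

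Otherwise, no ball contains $\ell$ free points after step 2. Every optimal cluster then has a point that is not free, and this point is within $R$ of an open center. The whole optimal cluster is within $R+2\tau$ of that center. After step 3, only outliers of the optimal solution can remain free. ∎

Dropping the lower bound cannot increase the optimum, so $A$ returns a solution with $r\le\alpha\cdot\mathrm{opt}$. Proposition 2 therefore proves Theorem RS with a single call to $A$, on the unchanged instance $(P,L,k,o)$.

## 4. An extension, and scope

Section 2 uses only one property of the lower bounds: if a set of points is an allowed cluster for a center $c$, then so is every superset.

Take any constraint on clusters that has this property and can be tested in polynomial time. Call $c$ eligible when $B(c)$ is an allowed cluster for $c$. Optimal centers are eligible, because their balls contain their clusters. The output clusters are allowed, because they contain the balls $B(c_i)$. The rest of the proof is unchanged and gives a 3-approximation.

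One example is *strongly private* k-center [8], where the points are colored and every cluster needs at least $\ell_j$ points of each color $j$. Rösner and Schmidt prove ratio $\alpha+2$ for this problem without outliers, which gives 4 (center) and 5 (supplier). We obtain:

> **Corollary 3.** Strongly private k-center and k-supplier have polynomial-time 3-approximations, even with outliers.

The separate results of [8] on capacities and fairness are not treated here. Those constraints are not preserved by adding points to a cluster. For the center version with outliers and a uniform lower bound, we leave open whether the ratio 3 can be lowered to 2.
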